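\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{theorem}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}
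\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\smn}{\mathcal{S}m_{n,\nu}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Arakelov inequalities via Akizuki--Nakano vanishing]
{Arakelov inequalities in higher dimensions via Akizuki--Nakano vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kov\'acs and Taji that families of
  canonically polarized manifolds satisfy an Arakelov inequality over any base with
  pseudo-effective log canonical divisor. The constants are explicit and independent
  of the base. The proof applies Akizuki--Nakano vanishing to iterated
  Kodaira--Spencer classes along one complete intersection curve. It needs no
  variations of Hodge structure, fiber powers, semistable reduction or boundedness
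  theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To show that a collection of maps into a moduli space is bounded, one usually
estimates the degree of an ample line bundle along them. For a family $f:X\to B$ of
canonically polarized varieties the relevant line bundle is
$\det f_*\omega^m_{X/B}$. One would like to bound its degree using only the base, the
discriminant $D$, and discrete invariants of the fibers.

Bounds of this kind originate in Arakelov's work on the Shafarevich conjecture
\cite{Ara71}, where both the base and the fibers are curves. Bedulev and Viehweg
\cite{BV00} treated canonically polarized fibers of higher dimension over a curve.
Viehweg \cite[\S 8]{Vie08} asked what happens when $\dim B>1$, and Kov\'acs and Taji
\cite{KT24} answered his question. The purpose of this paper is to give a short proof
of their theorem. We begin with their formulation of the problem.

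\begin{definition}[{cf.~\cite[Def.~1.2]{KT24}}]\label{def:arakelov}
  Let $B$ be a smooth complex projective variety of dimension $d\geq 1$, let $D$ be a
  reduced simple normal crossing (snc) divisor and $H$ an ample Cartier divisor on
  $B$, and set $V=B\setminus D$. Write $\deg_H$ for the intersection number with
  $H^{d-1}$. Let $\smn(V)$ be the class of smooth projective morphisms $f_U:U\to V$
  whose fibers are connected, of dimension $n\geq 1$, and have ample canonical
  divisor of volume $\nu$. A \emph{smooth compactification} of $f_U$ is an extension
  $f:X\to B$ of $f_U$ to a smooth projective variety $X$ containing $U$ as a dense
  open subset.

  The class $\smn(V)$ \emph{satisfies an Arakelov inequality} if, for every
  sufficiently large and divisible $m$, there is a polynomial $b_{m,n,\nu}$ with
  positive integer coefficients, depending only on $m$, $n$ and $\nu$, such that
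  \[
    \deg_H\big(\det f_*\omega^m_{X/B}\big)\leq
    b_{m,n,\nu}\big(\deg_H(K_B+D),\deg_H D\big)
  \]
  for every smooth compactification $f$ of every member of the class.
\end{definition}

\begin{theorem}[{\cite[Thm.~1.3]{KT24}; made precise in Theorem~\ref{thm:precise}}]
  \label{thm:main}
  If $K_B+D$ is pseudo-effective, then $\smn(V)$ satisfies an Arakelov inequality.
\end{theorem}

The precise statement of Kov\'acs and Taji \cite[Thm.~5.2]{KT24} is that, for all
multiples $m$ of some $m_0(n,\nu)$, there are integers $a_m$, $b_m$ and $\gamma_m$,
independent of the family, with
\begin{equation}\label{eq:KT}\tag{$\star$}
  \deg_H\big(\det f_*\omega^m_{X/B}\big)\leq
  d^{\gamma_m}a_m\deg_H(K_B+D)+b_m\deg_H D+H^d .
\end{equation}
Their exponent $\gamma_m$ is not effective. Writing $r_m=\rank f_*\omega^m_{X/B}$, we
prove that for every $m\geq 1$
\begin{equation}\label{eq:ours}\tag{$\star\star$}
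  \deg_H\big(\det f_*\omega^m_{X/B}\big)\leq
  m\,r_m\big(n\deg_H(K_B+D)+\deg_H D\big).
\end{equation}
This implies \eqref{eq:KT}, and it gives Theorem~\ref{thm:main} with
\[
  b_{m,n,\nu}(x_1,x_2)=m\,(m^n\nu+n)\,(nx_1+x_2).
\]

\subsection{Outline of the proof}
We restrict the family to a general complete intersection curve $C\subseteq B$.
Quoting the known inequality over $C$ would not be enough, because $\deg K_C$ includes
the degree of the normal bundle of $C$. So we let the Kodaira--Spencer classes keep
their coefficients in $\sW=\Omega^1_B(\log D)|_C$.

Let $Y=f^{-1}(C)$, let $F$ be the class of a fiber of $Y\to C$, let $L$ be the
relative log canonical divisor, and set $\lambda=\max\{0,\mu_{\max}(\sW)\}$. The main
step, Theorem~\ref{thm:notbig}, says that
\[
  L|_Y-n\lambda F\quad\text{is not big.}
\]
If it were big, it would become ample after passing to a generically finite cover
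$Z\to Y$ and subtracting an effective divisor. By the Narasimhan--Seshadri theorem,
Akizuki--Nakano vanishing on $Z$ remains valid with coefficients in $\sW^{\otimes q}$
for $q\leq n$. This forces the image on $Z$ of the $q$-th iterated Kodaira--Spencer
class to vanish, successively for $q=n,n-1,\dots,0$. But for $q=0$ that image is a
nonzero section.

By Riemann--Roch on $C$, it follows that the slopes of the direct image of
$\sO_Y(mL)$ are at most $mn\lambda$. This already gives a uniform bound with no
assumption on $K_B+D$ (Proposition~\ref{prop:slope}). Finally, as in \cite{KT24}, the
theorem of Campana and P\u aun, which concerns only the pair $(B,D)$, lets us express
the bound in terms of $\deg_H(K_B+D)$.

\subsection{Related results}
The proof in \cite{KT24} maps a twist of $\det f_*\omega^m_{X/B}$ into the Hodge
bundle of a cyclic cover of a fiber power of $f$. The rank of that bundle is then
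bounded using weak positivity, stable reduction and the boundedness theorem of
\cite{KL10}. Shentu \cite{She26a,She26b} obtained effective inequalities, also for
pairs, from semistable reduction, fiber powers and canonical extensions of variations
of mixed Hodge structure. Park's logarithmic fiber product trick \cite{Par22} offers
an alternative to semistable reduction in such arguments. For families that are
semistable in codimension one, Pfammatter \cite{Pfa26} and Xu \cite{Xu26} found better
constants for degrees taken with respect to $K_B+D$, which they assume to be nef and
big, respectively nef.

These later papers go further than ours in several directions; for instance, they do
not need the fibers to be of general type. Over a curve our coefficient of
$\deg(K_B+D)$ is twice the sharp one of \cite{VZ06}. Our contribution is the proof.
The proofs just listed all build an auxiliary variation of Hodge structure, extend it
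across its discriminant, and use a negativity theorem for the extension. Here those
steps are replaced by one vanishing statement for smooth metrics on a compact
manifold, and fiber powers are not needed.

The argument borrows two ideas. Playing a chain of connecting homomorphisms against
Akizuki--Nakano vanishing is the method used over curves by Migliorini \cite{Mig95},
Kov\'acs \cite{Kov96,Kov00} and Bedulev--Viehweg \cite{BV00}. Forming the
Kodaira--Spencer classes on the original family and only then mapping them to a cover,
so that the new singular fibers of the cover do not count, is due to Viehweg and Zuo
\cite{VZ01,VZ02}. What appears to be new is that the two can be combined over a base
of any dimension, by using the coefficients $\sW^{\otimes q}$, with no condition on
the fibers of the cover. The lemmas of Section~\ref{sec:prelim} are standard, and
Proposition~\ref{prop:vanishing} is a routine variant of a classical theorem. We
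include their proofs.

\section{Preliminaries and Background}\label{sec:prelim}

Varieties are irreducible and defined over $\bC$. Throughout, $B$, $D$, $H$ and $V$
are as in Definition~\ref{def:arakelov}, and $C$ is a smooth projective curve.

\begin{notation}
  For a torsion free sheaf $\sF\neq 0$ on $B$ we set
  $\mu_H(\sF)=\deg_H(\det\sF)/\rank\sF$, and we let $\mu_{H,\max}(\sF)$ be the largest
  slope of a nonzero subsheaf. On $C$ we drop $H$ from the notation. On a projective
  variety equipped with a morphism to $C$, we denote by $F$ the pullback of the
  numerical class of a point. The class $F$ is nef, and it is zero if the morphism is
  constant.
\end{notation}

Besides textbook material, we use the following four results. None of them is about
families.

\begin{fact}[Narasimhan--Seshadri \cite{NS65}, in the form of \cite{Don83}]
  \label{fact:NS}
  Let $\eta$ be a K\"ahler form on $C$ with $\int_C\eta=1$. A stable bundle of slope
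  $\mu$ on $C$ carries a Hermitian metric whose Chern curvature satisfies
  $\frac{i}{2\pi}\Theta=\mu\,\eta\otimes\id$. As a consequence, tensor products of
  semistable bundles on $C$ are semistable, and
  $\mu_{\max}(\sV^{\otimes q})=q\,\mu_{\max}(\sV)$ for every vector bundle
  $\sV\neq 0$; see also \cite[Thm.~3.1.4]{HL10}.
\end{fact}

\begin{fact}[Mehta--Ramanathan, Flenner]\label{fact:MR}
  Let $\sE\neq 0$ be a vector bundle on $B$. If $k$ is sufficiently large and
  divisible and $C$ is the intersection of $d-1$ general members of $|kH|$, then
  $\mu_{\max}(\sE|_C)=k^{d-1}\mu_{H,\max}(\sE)$. This is \cite[Thm.~7.1.1]{HL10},
  applied to the Harder--Narasimhan factors of $\sE$. For $d=1$ we read $C=B$.
\end{fact}

\begin{fact}[{Campana--P\u aun \cite{CP15}, \cite[Thm.~1.3]{CP19}}]\label{fact:CP}
  If $K_B+D$ is pseudo-effective, then every torsion free quotient of
  $\Omega^1_B(\log D)$ has nonnegative $H$-degree.
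\end{fact}

\begin{fact}[{Nonnegativity of the $\Delta$-genus \cite[Ch.~I, (4.2)]{Fuj90}}]
  \label{fact:Fujita}
  An ample Cartier divisor $A$ on a projective variety of dimension $n$ satisfies
  $h^0(A)\leq A^n+n$.
\end{fact}

\subsection{Relative logarithmic forms}

\begin{setup}\label{setup:family}
  Let $X$ be a smooth projective variety and $f:X\to B$ a surjective morphism with
  connected fibers, smooth of relative dimension $n\geq 1$ over $V$. Assume that
  $\Delta=(f^*D)_{\mathrm{red}}$ is snc, and put
  \[
    L=K_X+\Delta-f^*(K_B+D).
  \]
\end{setup}

\begin{lemma}\label{lem:logsmooth}
  In Set-up~\ref{setup:family} there is an open set $B^\circ\subseteq B$ with
  $\codim(B\setminus B^\circ)\geq 2$ over which the cokernel in
  \begin{equation}\label{eq:cotangent}
    0\longrightarrow f^*\Omega^1_B(\log D)\longrightarrow\Omega^1_X(\log\Delta)
    \longrightarrow\Omega^1_{X/B}(\log\Delta)\longrightarrow 0
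  \end{equation}
  is locally free of rank $n$. Over $B^\circ$ its determinant is $\sO_X(L)$.
\end{lemma}

\begin{proof}
  Remove from $B$ the singular locus of $D$. For each stratum $T$ of $\Delta$, also
  remove the image of the closed set where the differential of $f|_T$ has rank at
  most $d-2$. This image has dimension at most $d-2$ by \cite[III.10.6]{Har77}. Let
  $B^\circ$ be what remains.

  We must show that the first map in \eqref{eq:cotangent} has rank $d$ at every point
  $x\in f^{-1}(B^\circ)$. This is clear if $x\notin\Delta$. Otherwise, let $T$ be the
  smallest stratum through $x$, and choose coordinates $t_1,\dots,t_d$ at $f(x)$ with
  $D=(t_1=0)$. The forms $f^*dt_2,\dots,f^*dt_d$ have no residues. Their restrictions
  to $T$ are independent at $x$, because $f|_T$ has rank at least $d-1$ there and
  $t_1\circ f$ vanishes on $T$. The form $f^*(dt_1/t_1)$ has a nonzero residue at
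  $x$. Hence all $d$ forms are independent at $x$.
\end{proof}

\subsection{Slopes and big divisors}
The first lemma is a form of the familiar relation between slopes and the
pseudo-effective cone, cf.~\cite[Ch.~IV, \S 3]{Nak04}. The second is the reduction
used in the usual proof of Kawamata--Viehweg vanishing.

\begin{lemma}\label{lem:big}
  Let $h:Y\to C$ be a surjective morphism from a smooth projective variety, and let
  $L$ be a divisor on $Y$ that is big on the generic fiber. If $m\geq 1$ and
  $0\neq\sF\subseteq h_*\sO_Y(mL)$, then $L-tF$ is big for every rational number
  $t<\mu(\sF)/m$.
\end{lemma}

\begin{proof}
  Replacing $\sF$ by its maximal destabilizing subsheaf, we may assume that it is
  semistable, say of slope $\mu$. As $Y$ is integral, the multiplication map
  $\sF^{\otimes j}\to h_*\sO_Y(jmL)$ is nonzero for every $j\geq 1$. By
  Fact~\ref{fact:NS} its image has slope at least $j\mu$. Let $g$ be the genus of
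  $C$. By Riemann--Roch, the image acquires a nonzero section after twisting by a
  divisor of degree $g-\lfloor j\mu\rfloor$. Thus $jmL+(g-\lfloor j\mu\rfloor)F$ is
  the class of an effective divisor. Dividing by $jm$ and letting $j\to\infty$ shows
  that $L-\frac{\mu}{m}F$ is pseudo-effective.

  Let $A$ be an ample divisor on $Y$. Kodaira's lemma on the generic fiber gives
  $h_*\sO_Y(lL-A)\neq 0$ for some $l>0$. This sheaf has a nonzero section after a
  sufficiently positive twist, so $L+sF$ is big for $s\gg 0$. For $s>-t$, the class
  $L-tF$ is a linear combination of $L+sF$ and $L-\frac{\mu}{m}F$ with positive
  coefficients. It is therefore big.
\end{proof}

\begin{lemma}\label{lem:cover}
  Let $N$ be a big $\bQ$-divisor class and $\Sigma$ an effective divisor on a smooth
  projective variety $Y$. Then there are a smooth projective variety $Z$, a
  generically finite surjective morphism $\rho:Z\to Y$, and an effective divisor
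  $\Gamma$ on $Z$ with integer coefficients, such that $\rho^*N-\Gamma$ is ample and
  $(\rho^*\Sigma)_{\mathrm{red}}$ is snc.
\end{lemma}

\begin{proof}
  By Kodaira's lemma there is an effective $\bQ$-divisor $\Gamma_0$ with $N-\Gamma_0$
  ample. Let $\pi:Y'\to Y$ be a log resolution of $\Gamma_0+\Sigma$ obtained by
  blowing up smooth centers. Then $\pi^*(N-\Gamma_0)-G$ is ample for a suitable
  effective exceptional $\bQ$-divisor $G$. Set $\Gamma'=\pi^*\Gamma_0+G$, and let
  $\sum P_i$ be the support of $\Gamma'+\pi^*\Sigma$, which is snc. Choose $l>0$ such
  that $l\Gamma'$ has integer coefficients. Kawamata's covering lemma
  \cite[Prop.~4.1.12]{Laz04} provides a finite surjective morphism $\tau:Z\to Y'$,
  with $Z$ smooth, such that $\tau^*P_i=lP_i'$ and $\sum P_i'$ is snc. Take
  $\rho=\pi\circ\tau$ and $\Gamma=\tau^*\Gamma'$.
\end{proof}

\section{Akizuki--Nakano vanishing with coefficients from a curve}

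For $\sV=\sO_C$ and $t=0$ the following is the theorem of Akizuki and Nakano
\cite{AN54} in its logarithmic form, cf.~\cite[\S 6]{EV92}. The classical proof
carries over because stable bundles on $C$ are projectively flat.

\begin{proposition}\label{prop:vanishing}
  Let $Z$ be a smooth projective variety, $E$ a reduced snc divisor on $Z$, and
  $h:Z\to C$ a morphism, possibly constant. Let $M$ be a divisor on $Z$ and $t$ a
  rational number such that $M-tF$ is ample. Then for every vector bundle $\sV$ on
  $C$ with $\mu_{\max}(\sV)\leq t$,
  \[
    H^q\big(Z,\Omega^p_Z(\log E)\otimes h^*\sV\otimes\sO_Z(-M)\big)=0
    \qquad\text{for } p+q<\dim Z.
  \]
\end{proposition}

\begin{proof}
  The bundle $\sV$ is an iterated extension of stable bundles of slope at most $t$.
  So we may assume that $\sV$ is stable of slope $\mu\leq t$. Since $F$ is nef,
  $M-\mu F$ is ample.

  Suppose first that $E=0$. Let $\omega$ be a K\"ahler form in the class
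  $c_1(M-\mu F)$, and give $\sV$ the metric of Fact~\ref{fact:NS}. The form
  $\omega+\mu h^*\eta$ represents $c_1(M)$, so by the $\partial\bar\partial$-lemma it
  is the first Chern form of a metric on $\sO_Z(M)$. The induced metric on
  $h^*\sV\otimes\sO_Z(-M)$ has curvature $\frac{i}{2\pi}\Theta=-\omega\otimes\id$.
  For $(p,q)$-forms on $(Z,\omega)$ with values in this bundle, the
  Bochner--Kodaira--Nakano identity \cite[Ch.~VII, \S 1]{Dem12} reads
  \[
    \square''=\square'+[i\Theta,\Lambda_\omega]=\square'+2\pi(\dim Z-p-q).
  \]
  As $\square'$ is a nonnegative operator, there is no nonzero $\square''$-harmonic
  form when $p+q<\dim Z$. This proves the case $E=0$.

  In general, write $E=E_1+E'$ with $E_1$ irreducible, and tensor the residue
  sequence \cite[2.3]{EV92}
  \[
    0\longrightarrow\Omega^p_Z(\log E')\longrightarrow\Omega^p_Z(\log E)
    \longrightarrow\Omega^{p-1}_{E_1}(\log E'|_{E_1})\longrightarrow 0
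  \]
  with $h^*\sV\otimes\sO_Z(-M)$. The hypotheses are inherited by $E_1$, and
  $(p-1)+q<\dim E_1$. The statement follows by induction on $\dim Z$ and, for fixed
  $Z$, on the number of components of $E$.
\end{proof}

\section{Iterated Kodaira--Spencer classes along a curve}

\begin{theorem}\label{thm:notbig}
  In Set-up~\ref{setup:family}, let $B^\circ$ be as in Lemma~\ref{lem:logsmooth}. Let
  $C\subseteq B^\circ$ be a smooth projective curve, not contained in $D$, such that
  $Y=X\times_BC$ is smooth and irreducible. Set
  \[
    \sW=\Omega^1_B(\log D)|_C\qquad\text{and}\qquad
    \lambda=\max\{0,\mu_{\max}(\sW)\}.
  \]
  Then $L|_Y-n\lambda F$ is not big.
\end{theorem}

\begin{proof}
  Suppose that it is big. Apply Lemma~\ref{lem:cover} to this class and to
  $\Sigma=\Delta|_Y$ to obtain $\rho:Z\to Y$ and $\Gamma$. Let $\phi:Z\to X$ and
  $h:Z\to C$ be the induced morphisms, and set
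  \[
    E=(\phi^*\Delta)_{\mathrm{red}},\qquad M=\phi^*L-\Gamma,\qquad
    \sN_q=h^*\sW^{\otimes q}\otimes\sO_Z(-M).
  \]
  Then $\dim Z=n+1$, the divisor $E$ is snc, and $M-n\lambda F$ is ample. By
  Fact~\ref{fact:NS} we have $\mu_{\max}(\sW^{\otimes q})\leq n\lambda$ for
  $0\leq q\leq n$. Hence Proposition~\ref{prop:vanishing} gives
  \begin{equation}\label{eq:vanishing}
    H^q\big(Z,\Omega^{n-q}_Z(\log E)\otimes\sN_q\big)=0
    \qquad\text{for } 0\leq q\leq n .
  \end{equation}

  \smallskip\noindent\emph{Step 1: two exact sequences.}
  Since $C\subseteq B^\circ$, the sequence \eqref{eq:cotangent} pulls back to an exact
  sequence of vector bundles on $Z$,
  \[
    0\longrightarrow h^*\sW\longrightarrow\sE\longrightarrow\sQ\longrightarrow 0,
    \qquad \sE=\phi^*\Omega^1_X(\log\Delta),\quad \ext{n}\sQ\simeq\sO_Z(\phi^*L).
  \]
  Pullback of logarithmic forms is a homomorphism of graded algebras
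  $\psi:\ext{\bullet}\sE\to\Omega^\bullet_Z(\log E)$. As $f\circ\phi$ factors through
  the curve $C$, the subsheaf $\psi(h^*\sW)$ has rank at most one. Since
  $\Omega^2_Z(\log E)$ is torsion free, it follows that
  \begin{equation}\label{eq:square}
    \psi(h^*\sW)\wedge\psi(h^*\sW)=0 .
  \end{equation}
  Define coherent sheaves
  \[
    \sI_p=\psi(h^*\sW)\wedge\Omega^{p-1}_Z(\log E)\subseteq\Omega^p_Z(\log E),
    \qquad \sR_p=\Omega^p_Z(\log E)/\sI_p ,
  \]
  with $\sI_0=0$ and $\sR_0=\sO_Z$. They need not be locally free. The map $\psi$
  induces maps $\psi_p:\ext{p}\sQ\to\sR_p$.

  Let $\sE_p$ be the quotient of $\ext{p}\sE$ by the subbundle generated by products
  with at least two factors in $h^*\sW$. By \eqref{eq:square}, $\psi$ vanishes on that
  subbundle. So for $1\leq p\leq n$ we obtain a commutative diagram with exact rows,
  \begin{equation}\label{eq:diagram}
    \begin{gathered}
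      \xymatrix@C=1.8em{
        0\ar[r] & h^*\sW\otimes\ext{p-1}\sQ\ar[r]\ar[d] & \sE_p\ar[r]\ar[d]^{\psi} &
        \ext{p}\sQ\ar[r]\ar[d]^{\psi_p} & 0\\
        0\ar[r] & \sI_p\ar[r] & \Omega^p_Z(\log E)\ar[r] & \sR_p\ar[r] & 0,
      }
    \end{gathered}
  \end{equation}
  whose top row comes from the usual filtration of an exterior power
  \cite[Ex.~II.5.16]{Har77}. Again by \eqref{eq:square}, the map
  \[
    \varepsilon_p:h^*\sW\otimes\sR_{p-1}\longrightarrow\sI_p,\qquad
    w\otimes[\alpha]\longmapsto\psi(w)\wedge\alpha,
  \]
  is well defined. The left vertical arrow of \eqref{eq:diagram} is
  $\varepsilon_p\circ(\id\otimes\psi_{p-1})$.

  \smallskip\noindent\emph{Step 2: the classes.}
  For $0\leq q<n$, take $p=n-q$ and tensor \eqref{eq:diagram} with the vector bundle
  $\sN_q$. Let $\delta_q$ and $\delta'_q$ be the connecting homomorphisms from $H^q$
  to $H^{q+1}$ of the resulting top and bottom rows. Note that
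  $h^*\sW\otimes\sN_q=\sN_{q+1}$. Let $s_0$ be the canonical section of
  $\ext{n}\sQ\otimes\sN_0\simeq\sO_Z(\Gamma)$, and put $s_{q+1}=\delta_q(s_q)$. This
  defines, for $0\leq q\leq n$, classes
  \[
    s_q\in H^q\big(Z,\ext{n-q}\sQ\otimes\sN_q\big),\qquad
    \sigma_q=\psi_{n-q}(s_q)\in H^q\big(Z,\sR_{n-q}\otimes\sN_q\big).
  \]
  Connecting homomorphisms are natural, so the factorization of the left vertical
  arrow gives
  \begin{equation}\label{eq:recursion}
    \delta'_q(\sigma_q)=\varepsilon_{n-q}(\sigma_{q+1})\qquad\text{for }0\leq q<n.
  \end{equation}

  \smallskip\noindent\emph{Step 3: descending induction.}
  Since $\sR_0=\sO_Z$, the case $q=n$ of \eqref{eq:vanishing} shows that $\sigma_n=0$.
  For $q<n$, \eqref{eq:vanishing} shows that $\delta'_q$ is injective. By
  \eqref{eq:recursion}, then, $\sigma_{q+1}=0$ implies $\sigma_q=0$. Therefore
  $\sigma_0=0$.

  On the other hand, consider the dense open subset of $Z\setminus(E\cup\Gamma)$ on
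  which $\rho$ is \'etale. There $\sI_1=h^*\Omega^1_C$, the map $\psi_n$ is the
  natural isomorphism of line bundles $\rho^*\Omega^n_{Y/C}\to\Omega^n_{Z/C}$, and
  $s_0$ has no zeros. Hence $\sigma_0\neq 0$, a contradiction.
\end{proof}

\section{Arakelov inequalities over a base of any dimension}

\subsection{Slopes of pluricanonical direct images}
We first prove a bound that requires no assumption on $K_B+D$. Set
\[
  \lambda_H=\max\big\{0,\ \mu_{H,\max}\big(\Omega^1_B(\log D)\big)\big\}.
\]

\begin{proposition}\label{prop:slope}
  Let $f:X\to B$ be a smooth compactification of a smooth projective morphism
  $f_U:U\to V$ whose fibers are connected, of dimension $n\geq 1$, and of general
  type. Then for every $m\geq 1$ and every nonzero coherent subsheaf
  $\sG\subseteq f_*\omega^m_{X/B}$,
  \[
    \mu_H(\sG)\leq m\,(n\lambda_H+\deg_H D).
  \]
\end{proposition}

\begin{proof}
  As $U$ is dense in $X$ and proper over $V$, we have $U=f^{-1}(V)$. By Stein
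  factorization all fibers of $f$ are connected. A log resolution of $(X,f^*D)$ that
  is an isomorphism over $U$ does not change $f_*\omega^m_{X/B}$. So we may assume
  that we are in Set-up~\ref{setup:family}. Since $L=K_{X/B}-f^*D+\Delta$ and
  $\Delta\geq 0$, we have
  \begin{equation}\label{eq:inclusion}
    \sG(-mD)\subseteq f_*\sO_X(mL).
  \end{equation}

  Let $C$ be a general complete intersection curve as in Fact~\ref{fact:MR}, applied
  to $\Omega^1_B(\log D)$, with $kH$ very ample. Such a curve avoids any given closed
  subset of codimension at least two and meets any given dense open subset. We may
  therefore assume the following.
  \begin{enumerate}
  \item The curve $C$ lies in $B^\circ$ and not in $D$, and the torsion free sheaf
    $\sG$ is locally free along $C$.
  \item For general $b\in C$, the map $\sG\otimes\bC(b)\to H^0(X_b,\omega^m_{X_b})$
    is injective. Indeed, by generic base change this holds on a dense open subset
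    of $B$.
  \item The scheme $Y=X\times_BC$ is smooth, by Bertini's theorem. It is then
    irreducible, because $f_C:Y\to C$ has connected fibers.
  \end{enumerate}
  Thus Theorem~\ref{thm:notbig} applies, with $\lambda=k^{d-1}\lambda_H$, and
  $L|_Y-n\lambda F$ is not big.

  Let $\sF=\sG(-mD)|_C$. The map $\sF\to(f_C)_*\sO_Y(mL)$ induced by
  \eqref{eq:inclusion} is injective by (1) and (2). On the generic fiber of $f_C$ the
  divisor $L$ restricts to the canonical divisor. This is big, since the generic
  fiber has the same plurigenera as a very general closed fiber. By
  Lemma~\ref{lem:big} we must have $\mu(\sF)\leq mn\lambda$, that is,
  \[
    k^{d-1}\big(\mu_H(\sG)-m\deg_H D\big)\leq mn\,k^{d-1}\lambda_H .\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{theorem}[Theorem~\ref{thm:main} with explicit constants]\label{thm:precise}
  In the setting of Definition~\ref{def:arakelov}, assume that $K_B+D$ is
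  pseudo-effective. Let $f:X\to B$ be a smooth compactification of a member of
  $\smn(V)$, let $m\geq 1$, and set $r_m=\rank f_*\omega^m_{X/B}$. Then
  $r_m\leq m^n\nu+n$ and
  \begin{equation}\label{eq:final}
    c_1\big(\det f_*\omega^m_{X/B}\big)\cdot H^{d-1}\leq
    m\,r_m\,\big(n(K_B+D)+D\big)\cdot H^{d-1}.
  \end{equation}
  In particular, $\smn(V)$ satisfies an Arakelov inequality with
  $b_{m,n,\nu}=a_mx_1+b_mx_2$, where
  \[
    a_m=nm\,(m^n\nu+n)\qquad\text{and}\qquad b_m=m\,(m^n\nu+n).
  \]
  With these constants, \eqref{eq:KT} holds for $m_0=1$ and any $\gamma_m\geq 0$.
\end{theorem}

\begin{proof}
  Let $\sF\subseteq\Omega^1_B(\log D)$ be the maximal destabilizing subsheaf. The
  quotient by $\sF$ is torsion free, so Fact~\ref{fact:CP} gives
  $\deg_H(\det\sF)\leq\deg_H(K_B+D)$. The right hand side is nonnegative and
  $\rank\sF\geq 1$, so
  \[
    \lambda_H\leq\deg_H(K_B+D).
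  \]
  If $r_m=0$, both sides of \eqref{eq:final} are zero. Otherwise \eqref{eq:final}
  follows from Proposition~\ref{prop:slope} with $\sG=f_*\omega^m_{X/B}$.

  For general $b\in V$ we have $r_m=h^0(X_b,mK_{X_b})\leq m^n\nu+n$ by
  Fact~\ref{fact:Fujita}. The remaining assertions follow because $\deg_H(K_B+D)$,
  $\deg_H D$ and $H^d$ are nonnegative.
\end{proof}

\begin{remark}
  The proof in \cite{KT24} gives \eqref{eq:KT} with $a_m=nm^2e_mr_m$ and
  $b_m=1+mr_m$, where $e_m\geq 1$ is an integer defined through log canonical
  thresholds. Inequality \eqref{eq:final} implies \eqref{eq:KT} for these values as
  well. If $f^*D$ is a reduced snc divisor, for instance if $f$ is semistable, then
  $L=K_{X/B}$. In that case the twist by $-mD$ in \eqref{eq:inclusion} is
  unnecessary, and the bound improves to $mn\,r_m\deg_H(K_B+D)$.
\end{remark}

\begin{thebibliography}{She26b}

\bibitem[AN54]{AN54}
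Y.~Akizuki and S.~Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz
theorems}, Proc. Japan Acad. \textbf{30} (1954), 266--272.

\bibitem[Ara71]{Ara71}
S.~Ju.~Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

\bibitem[BV00]{BV00}
E.~Bedulev and E.~Viehweg, \emph{On the Shafarevich conjecture for surfaces of general
type over function fields}, Invent. Math. \textbf{139} (2000), 603--615.

\bibitem[CP15]{CP15}
F.~Campana and M.~P\u aun, \emph{Orbifold generic semi-positivity: an application to
families of canonically polarized manifolds}, Ann. Inst. Fourier \textbf{65} (2015),
835--861.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational
stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{129} (2019), 1--49.

\bibitem[Dem12]{Dem12}
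J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Don83]{Don83}
S.~K.~Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri},
J. Differential Geom. \textbf{18} (1983), 269--277.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar,
vol.~20, Birkh\"auser, 1992.

\bibitem[Fuj90]{Fuj90}
T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc.
Lecture Note Ser., vol.~155, Cambridge University Press, 1990.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52,
Springer, 1977.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second
ed., Cambridge University Press, 2010.

\bibitem[KL10]{KL10}
S.~J.~Kov\'acs and M.~Lieblich, \emph{Boundedness of families of canonically polarized
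manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math.
\textbf{172} (2010), 1719--1748.

\bibitem[Kov96]{Kov96}
S.~J.~Kov\'acs, \emph{Smooth families over rational and elliptic curves},
J. Algebraic Geom. \textbf{5} (1996), 369--385.

\bibitem[Kov00]{Kov00}
S.~J.~Kov\'acs, \emph{Algebraic hyperbolicity of fine moduli spaces}, J. Algebraic
Geom. \textbf{9} (2000), 165--174.

\bibitem[KT24]{KT24}
S.~J.~Kov\'acs and B.~Taji, \emph{Arakelov inequalities in higher dimensions},
J. Reine Angew. Math. (2024). Numbering follows the preprint arXiv:2205.00761.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3),
vol.~48, Springer, 2004.

\bibitem[Mig95]{Mig95}
L.~Migliorini, \emph{A smooth family of minimal surfaces of general type over a curve
of genus at most one is trivial}, J. Algebraic Geom. \textbf{4} (1995), 353--361.

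\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Math.
Soc. Japan, 2004.

\bibitem[NS65]{NS65}
M.~S.~Narasimhan and C.~S.~Seshadri, \emph{Stable and unitary vector bundles on a
compact Riemann surface}, Ann. of Math. \textbf{82} (1965), 540--567.

\bibitem[Par22]{Par22}
S.~G.~Park, \emph{Logarithmic base change theorem and smooth descent of positivity of
log canonical divisor}, arXiv:2210.02825.

\bibitem[Pfa26]{Pfa26}
C.~Pfammatter, \emph{Arakelov inequalities over higher-dimensional bases and the
Kodaira--Spencer map}, arXiv:2612.23865.

\bibitem[She26a]{She26a}
J.~Shentu, \emph{Geometric Shafarevich boundedness conjecture for families of
polarized varieties}, arXiv:2605.09847.

\bibitem[She26b]{She26b}
J.~Shentu, \emph{Arakelov inequality for families of pairs}, arXiv:2605.24323.

\bibitem[Vie08]{Vie08}
E.~Viehweg, \emph{Arakelov inequalities}, Surv. Differ. Geom. \textbf{13} (2008),
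245--276; arXiv:0812.3350.

\bibitem[VZ01]{VZ01}
E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds
over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem[VZ02]{VZ02}
E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal
models}, Complex geometry (G\"ottingen, 2000), Springer, 2002, pp.~279--328.

\bibitem[VZ06]{VZ06}
E.~Viehweg and K.~Zuo, \emph{Numerical bounds for semi-stable families of curves or of
certain higher-dimensional manifolds}, J. Algebraic Geom. \textbf{15} (2006),
771--791.

\bibitem[Xu26]{Xu26}
W.-Y.~Xu, \emph{Sharp Arakelov inequalities and ball uniformization},
arXiv:2612.26052.

\end{thebibliography}

\end{document}
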